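\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Adaptive pole selection in rational Krylov subspace methods\\ attains the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rational Krylov methods for matrix functions and matrix equations often place the next pole where the residual of a family of shifted linear systems is largest. In experiments, this rule is at least as fast as poles that have been optimised in advance. We prove that it attains the optimal Zolotarev rate, up to a factor $m^{O(\log m)}$ after $m$ steps, for every right-hand side and without normality. Moreover, for every $t>0$, the accuracy of the best subspace of dimension $n$ is reached after $(1+t)n$ steps, up to a polynomial factor.
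\end{abstract}

\section{Introduction}
Let $A$ be a bounded operator on a complex Hilbert space $\X$, for instance a large matrix, and let $0\neq b\in\X$. Functions $f(A)b$, Lyapunov equations and Tikhonov regularisation with many parameters all lead to a family of shifted linear systems
\begin{equation}\label{shifted}
 (A-z)x(z)=b,\qquad z\in\Gamma\,.
\end{equation}
We assume that the nonempty closed set $\Gamma\subset\mathbb{C}$, which may be unbounded, does not meet the closure $W$ of the numerical range of $A$. With $h(z):=\dist(z,W)$, one has $|((A-z)x,x)|\geq h(z)\|x\|^2$ and $\|(A-z)^{-1}\|\leq 1/h(z)$. The number
\[
 \kappa:=\sup_{z\in\Gamma}\frac{\|A-z\|}{h(z)}\geq 1
\]
is finite, since $\|A-z\|\leq 2\|A\|+h(z)$. For a positive definite operator and $\Gamma=(-\infty,0]$, it is the usual condition number.

Let $\Pi_j$ be the polynomials of degree at most $j$, with $\Pi_{-1}=\{0\}$. The \emph{rational Krylov subspace} with the \emph{poles} $\xi_1,\ldots,\xi_m\in\Gamma$ is
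\begin{equation}\label{space}
 \Q_m=\{p(A)\omega_m(A)^{-1}b~|~p\in\Pi_{m-1+\iota}\},\qquad \omega_m(\lambda)=\prod_{j=1}^m(\lambda-\xi_j)
\end{equation}
(cf.\ \cite{Guettel13,Ruhe84}). Both $\iota=0$, where $\Q_0=\{0\}$, and $\iota=1$, where $\Q_0=\spn\{b\}$, are in use, and we treat them together. The \emph{Galerkin approximation} $x_m(z)\in\Q_m$ is determined by $b-(A-z)x_m(z)\perp\Q_m$. We measure its quality by
\[
 R_m(z):=\|b-(A-z)x_m(z)\|,\qquad \eta_m:=\sup_{z\in\Gamma}R_m(z)\,.
\]

Every pole costs one linear solve, so the poles should be chosen well. The a priori theory starts from a compact set $E$, disjoint from $\Gamma$, that contains the spectrum of $A$ and satisfies
\begin{equation}\label{spectralset}
 \|s(A)\|\leq c_E\max_{\lambda\in E}|s(\lambda)|\qquad\mbox{for all rational $s$ without poles in $E$.}
\end{equation}
For normal $A$, this holds with $c_E=1$. For arbitrary $A$, it holds with $E=W$ and $c_E=1+\sqrt2$ (cf.\ \cite{CroPal17}). The benchmark is then given by the \emph{Zolotarev numbers}
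\[
 Z_j(E,\Gamma)=\inf\left\{\frac{\sup_E|s|}{\inf_\Gamma|s|}~\Big|~s=p/q,~p,q\in\Pi_j\right\}.
\]
If $E$ and $\Gamma$ have positive capacity and connected complements, then, by Gonchar's theorem \cite{Gonchar69},
\begin{equation}\label{gonchar}
 Z_j(E,\Gamma)\geq\rho^j,\qquad \lim_{j\to\infty}Z_j(E,\Gamma)^{1/j}=\rho,\qquad \rho=\rho(E,\Gamma):=e^{-1/\mathrm{cap}(E,\Gamma)}<1\,,
\end{equation}
where $\mathrm{cap}$ is the condenser capacity. For two disjoint real intervals, one has (cf.\ \cite{BeckTown17})
\begin{equation}\label{intervals}
 Z_j(E,\Gamma)\leq4\rho^j,\qquad\mbox{and}\qquad
 \rho([\alpha,\beta],(-\infty,0])\leq\exp\Big(-\frac{\pi^2}{\log(16\beta/\alpha)}\Big)\,.
\end{equation}
The rate $\rho^m$ is attained by Zolotarev poles, generalised Leja points and equidistributed sequences (e.g.\ \cite{Bagby69,BeckRei09,DKZ09,MasRob21}). All of them require that $E$ is known, and they take no account of $b$.

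Both drawbacks are avoided by the \emph{adaptive rule}
\begin{equation}\label{rule}
 \xi_{m+1}\in\Gamma,\qquad R_m(\xi_{m+1})\geq\vartheta\,\eta_m\,,
\end{equation}
where $0<\vartheta\leq1$ is fixed. The choice $\vartheta=1$ is exact maximisation, and $\vartheta<1$ allows for an approximate search.

\begin{example}\label{methods}
Some methods that maximise the residual in order to find the next pole.
\begin{enumerate}
\item[(i)] The method of Druskin, Lieberman and Zaslavsky \cite{DLZ10} for evolution problems, who introduced the rule. Here $A$ is positive definite and $\Gamma$ is the reflected spectral interval.
\item[(ii)] The black-box rational Arnoldi method of G\"uttel and Knizhnerman \cite{GueKni13} for Cauchy--Stieltjes functions, typically with $\Gamma=(-\infty,0]$.
\item[(iii)] The method of Druskin and Simoncini \cite{DruSim11} for transfer functions and Lyapunov equations. Here the search set is updated during the iteration, cf.\ corollary~\ref{moving}.
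\end{enumerate}
\end{example}

The experiments in \cite{DLZ10,GueKni13} suggest that the adaptive poles are at least as good as the optimised ones, and often better. To our knowledge, a proof that the rule attains the rate $\rho^m$ for arbitrary $b$ has been missing, even for self-adjoint $A$. What is available is the general theory of weak greedy algorithms \cite{Binev11,DPW13}, which applies to (\ref{rule}) and has been used for shifted systems in \cite{BGZ20,DanHof22}. It gives exponential convergence with a smaller exponent. Corollary~3.3 in \cite{DPW13} yields $\rho^{m/4}$. Bounds for the geometric mean of the errors, as in \cite{LiSie24}, lead to $\rho^{m/2}$. The direct comparison with the best subspace in \cite{Binev11} loses a factor $2^m$, even for exact maximisation of the error.

We show that nothing is lost in the exponent. If $Z_j(E,\Gamma)\leq C\rho^j$ for all $j$, then
\[
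 \eta_{m+k}\leq\big(K\sqrt{k+1}\big)^{2+\log k}\rho^k\,\eta_m,\qquad K=c_EC\kappa^2/\vartheta\,,
\]
for all $m\geq0$ and $k\geq1$ (theorem~\ref{main}). The bound does not depend on the dimension, and it holds for every admissible $E$, none of which is known to the algorithm. We also show that the rule competes with the best subspace for the given $A$ and $b$ (theorem~\ref{instance}).

One step of our argument resembles Grimm's analysis of a rational Krylov method for ill-posed problems \cite{Grimm20}, which was extended to varying poles in \cite{Kindermann26}. There, the residual is identified with a rational function whose zeros are Ritz values, and two methods are compared by multiplying the residual function of one of them by a further rational factor. We multiply the residual function of step $m$ by a Zolotarev function. The product has other poles than those that the algorithm is going to choose, so the comparison cannot be concluded by a minimisation property, as it is in \cite{Grimm20}. We conclude it with a determinant instead, a device taken from \cite{DPW13}. The resulting inequality holds from \emph{every} step $m$ on, and this recovers the full exponent.

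Section~\ref{sec:basic} collects the properties of the residual. The optimal rate is proved in section~\ref{sec:conv}, and the comparison with arbitrary subspaces in section~\ref{sec:opt}. Section~\ref{sec:stop} bounds the number of solves, also for matrix functions and Lyapunov equations. An example in section~\ref{sec:disc} shows that the rate cannot be improved.

We write $P_m$ for the orthogonal projector onto $\Q_m$, and $A_m$ for the restriction of $P_mA$ to $\Q_m$. The singular values of a map $U$ on $\mathbb{C}^k$ are $\sigma_1(U)\geq\ldots\geq\sigma_k(U)$.

\section{Basic properties}\label{sec:basic}
The eigenvalues $\lambda_{j,m}$ of $A_m$, counted with multiplicity, are the Ritz values. They lie in $W$. The \emph{residual function} is
\[
 r_m(\lambda)=\frac{\chi_m(\lambda)}{\omega_m(\lambda)},\qquad \chi_m(\lambda)=\prod_j(\lambda-\lambda_{j,m})\,.
\]
Its reciprocal is finite on $\Gamma$. By lemma~\ref{resrep} below, the rule (\ref{rule}) only requires a search with this scalar function, which gives algorithm~\ref{alg}. If the algorithm stops in step $m$, all systems (\ref{shifted}) are solved exactly, and we set $\eta_j=0$ for $j\geq m$.

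\begin{algorithm}
\begin{algorithmic}
\STATE Choose $\Q_0=\{0\}$ or $\Q_0=\spn\{b\}$.
\FOR{$m=0,1,2,\ldots$}
\STATE Compute the Ritz values $\lambda_{j,m}$. Stop if $\eta_m=0$.
\STATE Find $\xi_{m+1}\in\Gamma$ with $1/|r_m(\xi_{m+1})|\geq\vartheta\sup_{z\in\Gamma}1/|r_m(z)|$.
\STATE $\Q_{m+1}=\Q_m+\spn\{(A-\xi_{m+1})^{-1}b\}$
\ENDFOR
\end{algorithmic}
\caption{Rational Krylov method with adaptive poles}
\label{alg}
\end{algorithm}

We will use the following identity twice. Let $s=p/q$ with $p,q\in\Pi_j$, let $q(A)$ be invertible, and let $p(z)\neq0$. Then
\begin{equation}\label{divdiff}
 g_z(\lambda):=\frac{p(z)q(\lambda)-q(z)p(\lambda)}{p(z)(\lambda-z)}\in\Pi_{j-1},\qquad
 I-(A-z)g_z(A)q(A)^{-1}=\frac{s(A)}{s(z)}\,.
\end{equation}
The first lemma is well known (cf.\ \cite{DLZ10,Guettel13}).

\begin{lemma}\label{resrep}
If the space (\ref{space}) has dimension $m+\iota$, then
\[
 b-(A-z)x_m(z)=\frac{r_m(A)b}{r_m(z)},\qquad z\in\Gamma\,.
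\]
\end{lemma}
\begin{proof}
The case $m+\iota=0$ is trivial. Otherwise let $v=\omega_m(A)^{-1}b$. Since $A^jv\in\Q_m$ for $j<m+\iota$, we have $P_mp(A)v=p(A_m)v$ for all $p\in\Pi_{m+\iota}$. The Cayley--Hamilton theorem gives $r_m(A)b=\chi_m(A)v\perp\Q_m$. Now apply (\ref{divdiff}) with $p=\chi_m$, $q=\omega_m$ and $j=m+\iota$. The vector $g_z(A)v\in\Q_m$ has the residual $r_m(A)b/r_m(z)\perp\Q_m$. Hence it equals $x_m(z)$.
\end{proof}

\begin{lemma}\label{nobreak}
If $R_j(\xi_{j+1})>0$ for $0\leq j<m$, then $\xi_1,\ldots,\xi_m$ are distinct and
\[
 \Q_m=\Q_0+\spn\{x(\xi_1),\ldots,x(\xi_m)\},\qquad\dim\Q_m=m+\iota\,.
\]
\end{lemma}
\begin{proof}
We use induction. If $x(\xi_{j+1})$ belonged to $\Q_j$, it would be its own Galerkin approximation, and $R_j(\xi_{j+1})$ would vanish. Hence $\xi_{j+1}$ is a new pole and the dimension grows by one. For distinct poles, the two descriptions of the space agree by partial fractions.
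\end{proof}

In particular, algorithm~\ref{alg} generates the spaces (\ref{space}) with the rule (\ref{rule}). Next, we relate the residual to the distances
\[
 D_m(z):=\dist(u(z),\Q_m),\qquad u(z):=h(z)x(z)\,.
\]

\begin{lemma}\label{cea}
For $z\in\Gamma$, every subspace $\mathcal{V}\subset\X$ and every $x\in\mathcal{V}$,
\begin{equation}\label{distres}
 \dist(u(z),\mathcal{V})\leq\|b-(A-z)x\|\,.
\end{equation}
Furthermore, $D_m(z)\leq R_m(z)\leq\kappa^2D_m(z)$, and $\eta_0\leq\kappa\|b\|$.
\end{lemma}
\begin{proof}
The inequality (\ref{distres}) follows from $h(z)\|x(z)-x\|\leq\|b-(A-z)x\|$, and it implies $D_m\leq R_m$. The error $e=x(z)-x_m(z)$ satisfies $(A-z)e\perp\Q_m$. Therefore
\[
 h(z)\|e\|^2\leq|((A-z)e,(I-P_m)e)|\leq\|A-z\|\,\|e\|\dist(x(z),\Q_m)\,,
\]
and $R_m(z)\leq\|A-z\|\,\|e\|\leq\kappa^2D_m(z)$. Finally, $R_0(z)=\|b\|$ for $\iota=0$. For $\iota=1$, we have $R_0(z)=\|(I-P_0)(A-z)x_0(z)\|\leq\|A-z\|\,\|b\|/h(z)$.
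\end{proof}

It is convenient to attach the Zolotarev numbers to the operator itself. We set
\[
 Z_j:=\inf_{p,q}\ \|p(A)q(A)^{-1}\|\,\sup_{z\in\Gamma}\Big|\frac{q(z)}{p(z)}\Big|\,,
\]
where $p,q\in\Pi_j$, $q(A)$ is invertible, and $p$ has no zero in $\Gamma$. Then $Z_j\leq c_EZ_j(E,\Gamma)$ whenever (\ref{spectralset}) holds. The following lemma says that the current residual could always be reduced by the factor $Z_j$ with $j$ further vectors, whatever poles have been used so far.

\begin{lemma}\label{factor}
Let $\dim\Q_m=m+\iota$, $j\geq0$ and $\epsilon>0$. There is a subspace $\mathcal{V}$ of dimension at most $j$ such that
\[
 \min_{x\in\Q_m+\mathcal{V}}\|b-(A-z)x\|\leq(Z_j+\epsilon)\,\eta_m\qquad\mbox{for all }z\in\Gamma\,.
\]
\end{lemma}
\begin{proof}
Choose $s=p/q$ as in the definition of $Z_j$ with $\|s(A)\|/|s(z)|\leq Z_j+\epsilon$ on $\Gamma$. Let
\[
 \mathcal{V}=\{g(A)q(A)^{-1}r_m(A)b~|~g\in\Pi_{j-1}\}\,,
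\]
which does not depend on $z$. With $g_z$ from (\ref{divdiff}), the vector
\[
 x=x_m(z)+\frac{g_z(A)q(A)^{-1}r_m(A)b}{r_m(z)}\in\Q_m+\mathcal{V}
\]
has the residual function $sr_m$. That is, by lemma~\ref{resrep},
\[
 b-(A-z)x=\frac{s(A)}{s(z)}\,\frac{r_m(A)b}{r_m(z)}\,.
\]
The norm of this vector is at most $(Z_j+\epsilon)R_m(z)$.
\end{proof}

\section{Convergence}\label{sec:conv}
The subspace of lemma~\ref{factor} is not the one that the algorithm builds. It does, however, bound the singular values of any collection of further solutions $u(z)$. This is the mechanism by which Zolotarev numbers bound singular values in \cite{BeckTown17}.

\begin{lemma}\label{product}
Let $m\geq0$ and $k\geq1$. For arbitrary poles in $\Gamma$ with $R_j(\xi_{j+1})>0$, $0\leq j<m+k$, we have
\[
 \prod_{j=0}^{k-1}R_{m+j}(\xi_{m+j+1})\leq\big(\kappa^2\sqrt{k}\,\eta_m\big)^k\prod_{j=0}^{k-1}Z_j\,.
\]
\end{lemma}
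\begin{proof}
Let $U:\mathbb{C}^k\to\X$ have the columns $(I-P_m)u(\xi_{m+1}),\ldots,(I-P_m)u(\xi_{m+k})$. By lemma~\ref{nobreak}, the distance of column $j+1$ from the span of the preceding columns is $D_{m+j}(\xi_{m+j+1})$. These distances form the diagonal of the triangular factor in a QR decomposition of $U$. Hence
\begin{equation}\label{det}
 \prod_{j=0}^{k-1}D_{m+j}(\xi_{m+j+1})=\det(U^*U)^{1/2}=\prod_{j=0}^{k-1}\sigma_{j+1}(U)\,.
\end{equation}
Fix $j<k$ and $\epsilon>0$, and take $\mathcal{V}$ from lemma~\ref{factor}. By (\ref{distres}), every column of $U$ has distance at most $(Z_j+\epsilon)\eta_m$ from $(I-P_m)\mathcal{V}$. Thus $U$ differs from a map of rank at most $j$ by a map of norm at most $\sqrt{k}(Z_j+\epsilon)\eta_m$. With $\epsilon\to0$, we obtain
\[
 \sigma_{j+1}(U)\leq\sqrt{k}\,Z_j\,\eta_m\,.
\]
Insert this in (\ref{det}) and use $R_{m+j}\leq\kappa^2D_{m+j}$.
\end{proof}

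Suppose that $Z_j$ decays like $\rho^j$. Lemma~\ref{product} with $m=0$ then bounds the geometric mean of $\eta_0,\ldots,\eta_{k-1}$ by roughly $\rho^{k/2}$. On its own, this does not exclude a fast start followed by a long plateau. The plateau is excluded by using all windows that end at the same step, with the help of the following lemma.

\begin{lemma}\label{means}
Let $k\geq1$ and $L\geq0$, and let the real numbers $a_0,\ldots,a_k$ satisfy
\[
 M_i:=\frac{a_0+\cdots+a_i}{i+1}\leq a_i+L,\qquad i=1,\ldots,k\,.
\]
Then $a_0\leq a_k+(2+\log k)L$.
\end{lemma}
\begin{proof}
Since $a_i=(i+1)M_i-iM_{i-1}$, the assumption reads $M_{i-1}\leq M_i+L/i$. Summation gives
\[
 a_0=M_0\leq M_k+L\sum_{i=1}^k\frac1i\leq a_k+L+(1+\log k)L\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $Z_j\leq C\rho^j$ for all $j\geq0$, with some $C\geq1$ and $0<\rho<1$, and let $K=C\kappa^2/\vartheta$. Then algorithm~\ref{alg} satisfies
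\[
 \eta_{m+k}\leq\big(K\sqrt{k+1}\big)^{2+\log k}\rho^k\,\eta_m\qquad\mbox{for all }m\geq0,\ k\geq1\,.
\]
\end{theorem}
\begin{proof}
Let $N=m+k$. We may assume $\eta_N>0$. Then $\eta_0,\ldots,\eta_N$ are positive, and the poles $\xi_1,\ldots,\xi_{N+1}$ are defined. We set
\[
 a_i=\log\big(\rho^i\eta_{N-i}\big),\quad i=0,\ldots,k,\qquad L=\log\big(K\sqrt{k+1}\big)\,.
\]
For $1\leq i\leq k$, apply lemma~\ref{product} to the window of length $i+1$ that starts at $N-i$. Together with the rule (\ref{rule}), this gives
\[
 \prod_{l=0}^{i}\eta_{N-l}\leq\big(K\sqrt{i+1}\,\eta_{N-i}\big)^{i+1}\rho^{i(i+1)/2}\,.
\]
After multiplication by $\prod_{l=0}^i\rho^l=\rho^{i(i+1)/2}$, we obtain
\[
 \prod_{l=0}^{i}\rho^l\eta_{N-l}\leq\big(K\sqrt{k+1}\,\rho^i\eta_{N-i}\big)^{i+1}\,,
\]
that is, $a_0+\cdots+a_i\leq(i+1)(a_i+L)$. Lemma~\ref{means} yields $a_0\leq a_k+(2+\log k)L$, which is the assertion.
\end{proof}

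\begin{corollary}\label{rate}
Let $E$ satisfy (\ref{spectralset}) and (\ref{gonchar}). Then
\[
 \limsup_{m\to\infty}\eta_m^{1/m}\leq\rho(E,\Gamma)\,.
\]
If $A$ is self-adjoint, and $E$ and $\Gamma$ are real intervals, then theorem~\ref{main} holds with $C=4$ and $\rho=\rho(E,\Gamma)$.
\end{corollary}
\begin{proof}
By (\ref{gonchar}), the assumption of theorem~\ref{main} holds for every $\rho\in(\rho(E,\Gamma),1)$ with a suitable $C$. The second statement follows from (\ref{intervals}).
\end{proof}

For normal $A$, the set $E$ may be a union of several small sets. The algorithm therefore profits from gaps in the spectrum without being told where they are.

\section{The adaptive poles are nearly optimal for each right-hand side}\label{sec:opt}
Zolotarev numbers describe the worst right-hand side. For a given $b$, much more may be possible. The best that any method can achieve with $n$ further vectors is
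\[
 \eta_n^*:=\inf_{\dim\mathcal{V}\leq n}\ \sup_{z\in\Gamma}\ \min_{x\in\Q_0+\mathcal{V}}\|b-(A-z)x\|\,.
\]
The infimum includes the rational Krylov subspaces with any $n$ poles. By lemma~\ref{factor}, we have
\begin{equation}\label{starZ}
 \eta_n^*\leq Z_n\eta_0\,.
\end{equation}

The comparison with $\eta_n^*$ rests on a lemma about arbitrary weak greedy sequences. Its proof refines the determinant argument in \cite{DPW13}, where the leading singular values are all bounded in terms of the first greedy error of a window. We bound each of them by its own greedy error, which then cancels. A related observation is that greedy selection nearly maximises the volume (cf.\ \cite{CivMag09}).

\begin{lemma}\label{greedy}
Let $\mathcal{F}$ be a bounded subset of a Hilbert space, with the Kolmogorov widths
\[
 d_n=\inf_{\dim\mathcal{V}\leq n}\ \sup_{f\in\mathcal{F}}\dist(f,\mathcal{V})\,.
\]
For $f_1,\ldots,f_N\in\mathcal{F}$, let $\mathcal{V}_j=\spn\{f_1,\ldots,f_j\}$ and $e_j=\sup_{f\in\mathcal{F}}\dist(f,\mathcal{V}_j)$. If $0<\gamma\leq1$ and $\dist(f_{j+1},\mathcal{V}_j)\geq\gamma e_j$ for $0\leq j<N$, then
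\[
 e_{N-1}\leq\Big(\frac{N}{\gamma}\Big)^{N/(N-n)}d_n,\qquad0\leq n<N\,.
\]
\end{lemma}
\begin{proof}
We may assume $e_0\geq\ldots\geq e_{N-1}>0$. Let $v_1,\ldots,v_N$ be obtained from $f_1,\ldots,f_N$ by the Gram--Schmidt process, and let $G$ be the triangular matrix with the entries $G_{ji}=(f_i,v_j)$. Then
\[
 |\det G|=\prod_{j=0}^{N-1}\dist(f_{j+1},\mathcal{V}_j)\geq\gamma^N\prod_{j=0}^{N-1}e_j\,.
\]
Since $v_j\perp\mathcal{V}_{j-1}$, we have $|G_{ji}|\leq e_{j-1}$. Hence $G=\mathrm{diag}(e_0,\ldots,e_{N-1})\,\widetilde G$, where the entries of $\widetilde G$ are bounded by one. Therefore $\|\widetilde G\|\leq N$ and
\[
 \sigma_j(G)\leq Ne_{j-1},\qquad j=1,\ldots,N\,.
\]
On the other hand, $G$ has the same singular values as the map with the columns $f_1,\ldots,f_N$. Projection of these columns onto a subspace of dimension $n$ shows that $\sigma_j(G)\leq\sqrt{N}d_n\leq Nd_n$ for $j>n$. We use the first bound for $j\leq n$ and the second for $j>n$, and find
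\[
 \gamma^N\prod_{j=0}^{N-1}e_j\leq\prod_{j=1}^N\sigma_j(G)\leq N^Nd_n^{N-n}\prod_{j=0}^{n-1}e_j\,.
\]
Cancellation gives $e_{N-1}^{N-n}\leq\prod_{j=n}^{N-1}e_j\leq(N/\gamma)^Nd_n^{N-n}$.
\end{proof}

\begin{theorem}\label{instance}
For $0\leq n\leq m$, algorithm~\ref{alg} satisfies
\[
 \eta_m\leq\kappa^2\Big(\frac{(m+1)\kappa^2}{\vartheta}\Big)^{\frac{m+1}{m+1-n}}\eta_n^*\,.
\]
If $t>0$ and $m+1\geq(1+t)n$, the exponent is at most $1+1/t$.
\end{theorem}
\begin{proof}
We may assume $\eta_m>0$. Apply lemma~\ref{greedy} with
\[
 \mathcal{F}=\{(I-P_0)u(z)~|~z\in\Gamma\},\qquad f_j=(I-P_0)u(\xi_j),\qquad N=m+1\,.
\]
The set $\mathcal{F}$ is bounded by $\|b\|$, and $e_j=\sup_\Gamma D_j$ by lemma~\ref{nobreak}. Lemma~\ref{cea} and the rule (\ref{rule}) give
\[
 \dist(f_{j+1},\mathcal{V}_j)=D_j(\xi_{j+1})\geq\kappa^{-2}R_j(\xi_{j+1})\geq\vartheta\kappa^{-2}\eta_j\geq\vartheta\kappa^{-2}e_j\,,
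\]
so that we can take $\gamma=\vartheta/\kappa^2$. It remains to note that $d_n\leq\eta_n^*$ by (\ref{distres}), and that $\eta_m\leq\kappa^2e_m$.
\end{proof}

\begin{corollary}\label{stretched}
If $\eta_n^*\leq Ce^{-cn^\nu}$ for all $n$, with $c,\nu>0$, then $\eta_m\leq e^{-(c-o(1))m^\nu}$ as $m\to\infty$.
\end{corollary}
\begin{proof}
Fix $0<t<1$ and choose $n=\lfloor(1-t)m\rfloor$. The exponent in theorem~\ref{instance} is at most $1/t$. Hence $\limsup m^{-\nu}\log\eta_m\leq-c(1-t)^\nu$. Now let $t\to0$.
\end{proof}

By lemma~\ref{greedy}, the same conclusion holds for every weak greedy algorithm in a Hilbert space, with $d_n$ and $e_m$ in place of $\eta_n^*$ and $\eta_m$. Corollary~3.3 in \cite{DPW13} has the constant $2^{-1-2\nu}c$ instead of $c$.

We now turn to method (iii) of example~\ref{methods} for positive definite $A$. It searches the convex hull $\Gamma_m$ of two negative starting values and the reflected Ritz values $-\lambda_{j,m}$. Since the spaces $\Q_m$ are nested, the extreme Ritz values move outwards, and the intervals $\Gamma_m$ increase. The next result therefore applies, with $\Gamma$ the closure of their union, however rough the starting values are.

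\begin{corollary}\label{moving}
Let $A$ be self-adjoint with spectrum in the interval $E$, and let $\Gamma$ be a compact real interval disjoint from $E$. Let $\Gamma_0\subset\Gamma_1\subset\ldots$ be closed intervals of positive length whose union is dense in $\Gamma$. Suppose that the poles in $\Gamma$ are distinct and that, for all large $m$, $\xi_{m+1}$ maximises $R_m$ over $\Gamma_m$. Then $\limsup_{m\to\infty}\eta_m^{1/m}\leq\rho(E,\Gamma)$.
\end{corollary}
\begin{proof}
We may assume that no $\eta_m$ vanishes. By induction with lemmas~\ref{resrep} and~\ref{nobreak}, $R_m$ is a positive multiple of $|\omega_m/\chi_m|$, and $\vartheta_m:=R_m(\xi_{m+1})/\eta_m$ is positive. We claim that $\vartheta_m^{1/m}\to1$.

Let $h_0=\dist(E,\Gamma)$ and $\epsilon_m=\max_{z\in\Gamma}\dist(z,\Gamma_m)$, so that $\epsilon_m\to0$. Fix $\ell>0$ smaller than the length of $\Gamma_0$. For $z\in\Gamma\setminus\Gamma_m$, let $J\subset\Gamma_m$ be the closed interval of length $\ell$ that is closest to $z$. By the extremal property of the Chebyshev polynomial $T_m$, and since the Ritz values lie in $E$,
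\[
 |\omega_m(z)|\leq T_m\Big(1+\frac{2\epsilon_m}{\ell}\Big)\max_J|\omega_m|,\qquad
 \max_J|\chi_m|\leq\Big(1+\frac{\ell+\epsilon_m}{h_0}\Big)^{m+1}|\chi_m(z)|\,.
\]
For large $m$, the product of the two factors is therefore an upper bound for $1/\vartheta_m$. Since $T_m(x)\leq(x+\sqrt{x^2-1})^m$ for $x\geq1$, we obtain $\limsup\vartheta_m^{-1/m}\leq1+\ell/h_0$. The claim follows with $\ell\to0$.

The proof of theorem~\ref{instance} uses (\ref{rule}) only up to step $m$. Hence the theorem applies with $\vartheta=\min_{j\leq m}\vartheta_j=e^{-o(m)}$. For $n=\lfloor(1-t)m\rfloor$, it gives $\limsup\eta_m^{1/m}\leq\rho(E,\Gamma)^{1-t}$ by (\ref{starZ}) and (\ref{intervals}). Now let $t\to0$.
\end{proof}

\section{Upper bounds for the stopping index}\label{sec:stop}
The number $\eta_m$ is available during the iteration. For a tolerance $0<\varepsilon<\eta_0$, we stop with the index
\[
 m(\varepsilon):=\min\{m~|~\eta_m\leq\varepsilon\}\,.
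\]
A method that reduced the residual by the factor $\rho$ in every step would need
\[
 m_0(\varepsilon):=\frac{\log(\eta_0/\varepsilon)}{\log(1/\rho)}
\]
steps. The price of adaptivity is at most $O((\log\log(1/\varepsilon))^2)$ further solves as $\varepsilon\to0$.

\begin{theorem}\label{stop}
Under the assumptions of theorem~\ref{main}, there is a constant $c$, depending only on $K$ and $\rho$, such that
\[
 m(\varepsilon)\leq m_0(\varepsilon)+c\log^2(m_0(\varepsilon)+2)\,.
\]
\end{theorem}
\begin{proof}
The index is finite by theorem~\ref{main}. Let $k=m(\varepsilon)-1$, where we may assume $k\geq1$. Since $\eta_k>\varepsilon$, theorem~\ref{main} gives
\[
 k<m_0(\varepsilon)+c_1\log^2(k+1)
\]
with $c_1=c_1(K,\rho)$. Choose $k_0$ such that $c_1\log^2(j+1)\leq j/2$ for all $j\geq k_0$. Then $k\leq\max\{k_0,2m_0(\varepsilon)\}$. Inserting this on the right-hand side proves the theorem.
\end{proof}

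The same index serves for matrix functions and matrix equations. Both reductions below are known (cf.\ \cite{Beck11,GueKni13}). We include the short proofs.

\begin{corollary}\label{markov}
Let $f(\lambda)=\int_\Gamma(\lambda-z)^{-1}d\mu(z)$ with $c_f:=\int_\Gamma h(z)^{-1}d|\mu|(z)<\infty$. Then the rational Arnoldi approximation satisfies
\[
 \|f(A)b-f(A_m)P_mb\|\leq c_f\,\eta_m\,.
\]
In particular, let $A$ be self-adjoint with spectrum in $[\alpha,\beta]\subset(0,\infty)$, let $\Gamma=(-\infty,0]$ and $\mu\geq0$. With $\kappa_0=\beta/\alpha$, algorithm~\ref{alg} gives, for $m\geq1$,
\[
 \|f(A)b-f(A_m)P_mb\|\leq f(\alpha)\,\kappa_0\|b\|\Big(\frac{4\kappa_0^2\sqrt{m+1}}{\vartheta}\Big)^{2+\log m}\exp\Big(-\frac{\pi^2m}{\log(16\kappa_0)}\Big)\,.
\]
\end{corollary}
\begin{proof}
The error equals $\int_\Gamma(x(z)-x_m(z))\,d\mu(z)$, and $\|x(z)-x_m(z)\|\leq\eta_m/h(z)$. In the special case, $c_f\leq f(\alpha)$ and $\kappa\leq\kappa_0$. The bound follows from theorem~\ref{main}, (\ref{intervals}) and $\eta_0\leq\kappa\|b\|$.
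\end{proof}

\begin{corollary}\label{lyap}
Let $\iota=1$, and let $\Gamma$ contain the numerical range of $-A_m^*$, which holds if $-\overline{w}\in\Gamma$ for all $w\in W$. Let $Y$ solve $A_mY+YA_m^*=bb^*$ on $\Q_m$. Then the Galerkin approximation $X_m=YP_m$ to the solution of $AX+XA^*=bb^*$ satisfies
\[
 \|bb^*-AX_m-X_mA^*\|\leq(1+\sqrt2)\,\|b\|\,\eta_m\,.
\]
\end{corollary}
\begin{proof}
Let $B$ be the restriction of $(I-P_m)A$ to $\Q_m$. The residual is $-BYP_m-(BYP_m)^*$. Since $BY$ maps $\Q_m$ into $\Q_m^\perp$, its norm is $\|BY\|$. We have
\[
 Y=\frac{1}{2\pi i}\oint(A_m-z)^{-1}bb^*(z+A_m^*)^{-1}dz\,,
\]
where the contour encloses the spectrum of $-A_m^*$ but no Ritz value. Lemma~\ref{resrep}, whose proof is valid for all $z$ that are not Ritz values, gives $B(A_m-z)^{-1}b=-r_m(A)b/r_m(z)$. Hence
\[
 BY=-r_m(A)b\,b^*\,(1/r_m)(-A_m^*)\,.
\]
By \cite{CroPal17}, the last factor has norm at most $(1+\sqrt2)\sup_\Gamma|1/r_m|$, and $\|r_m(A)b\|\sup_\Gamma|1/r_m|=\eta_m$.
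\end{proof}

\section{Illustration and discussion}\label{sec:disc}
A multiplication operator shows that the rate in theorem~\ref{main} is sharp. Let $E=[\alpha,\beta]\subset(0,\infty)$, $\Gamma=(-\infty,0]$ and $\rho=\rho(E,\Gamma)$. On $\X=L_2(E)$, take $(Av)(\lambda)=\lambda v(\lambda)$ and $b=1$. Let $\xi_1,\ldots,\xi_m\in\Gamma$ be arbitrary, possibly repeated, poles. By lemma~\ref{resrep},
\[
 \eta_m=\frac{\|r_m\|_{L_2(E)}}{\inf_\Gamma|r_m|}\,.
\]
Choose an interval $J\subset E$ of length $\ell=\min\{\alpha,\beta-\alpha\}/(m+1)$ that contains a point where $|r_m|$ attains its maximum on $E$. On $J$, the modulus of $\omega_m$ varies at most by the factor $(1+\ell/\alpha)^m\leq e$. Expansion in Legendre polynomials gives $\max_J|\chi_m|\leq(m+2)\ell^{-1/2}\|\chi_m\|_{L_2(J)}$. Therefore
\[
 \max_E|r_m|\leq e(m+2)\ell^{-1/2}\|r_m\|_{L_2(E)}\,.
\]
By (\ref{gonchar}), the left-hand side is at least $\rho^{m+1}\inf_\Gamma|r_m|$. We conclude that
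\[
 \eta_m\geq c\,(m+1)^{-3/2}\rho^m
\]
with $c=c(\alpha,\beta)>0$, for every choice of the poles in $\Gamma$. In this example, the adaptive rule thus has $\lim\eta_m^{1/m}=\rho$, and no other choice can save more than $O(\log^2m_0(\varepsilon))$ of its solves. For $\beta/\alpha=10^6$, it needs asymptotically about $3.9$ solves per decimal digit. The rate $\rho^{m/4}$ from the general theory would guarantee about $15.5$.

The results also apply in the setting of \cite{Grimm20,Kindermann26}. For $A=T^*T$, $b=T^*y^\delta$ and $\Gamma=(-\infty,-\alpha_0]$, the vectors $x(z)$ are the Tikhonov regularisations of $Tx=y^\delta$ with all parameters $-z\geq\alpha_0$. After a shift by $\alpha_0$, (\ref{intervals}) shows that the adaptive rule approximates all of them with a rate $\rho\leq\exp(-\pi^2/\log(16+16\|T\|^2/\alpha_0))$. One may also minimise the residual of (\ref{shifted}) over $\Q_m$ instead of using the Galerkin condition. The minimal residual lies between $D_m(z)$ and $R_m(z)$. Hence all upper bounds for $\eta_m$ hold for it, and poles that maximise it satisfy (\ref{rule}) with $\vartheta=\kappa^{-2}$.

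Three limitations should be stated. First, the factor in theorem~\ref{main} is too large to predict iteration numbers at moderate accuracy when $\kappa$ is large, and we do not know whether it can be replaced by a polynomial in $k$. Second, optimality refers to the whole family (\ref{shifted}). Poles that are tailored to a single function $f$ can be better for that function. Third, for non-self-adjoint $A$ our theorems need a fixed search set. If the search set moves within $\Gamma$, as in \cite{DruSim11}, lemma~\ref{product} still bounds the geometric mean of the maximised residuals, but we have not proved the optimal rate for every step.

\begin{thebibliography}{99}
\bibitem{Bagby69} T.~Bagby. On interpolation by rational functions. \emph{Duke Math. J.}, 36:95--104, 1969.
\bibitem{Beck11} B.~Beckermann. An error analysis for rational Galerkin projection applied to the Sylvester equation. \emph{SIAM J. Numer. Anal.}, 49:2430--2450, 2011.
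\bibitem{BeckRei09} B.~Beckermann and L.~Reichel. Error estimates and evaluation of matrix functions via the Faber transform. \emph{SIAM J. Numer. Anal.}, 47:3849--3883, 2009.
\bibitem{BeckTown17} B.~Beckermann and A.~Townsend. On the singular values of matrices with displacement structure. \emph{SIAM J. Matrix Anal. Appl.}, 38:1227--1248, 2017.
\bibitem{Binev11} P.~Binev, A.~Cohen, W.~Dahmen, R.~DeVore, G.~Petrova, and P.~Wojtaszczyk. Convergence rates for greedy algorithms in reduced basis methods. \emph{SIAM J. Math. Anal.}, 43:1457--1472, 2011.
\bibitem{BGZ20} A.~Bonito, D.~Guignard, and A.~R. Zhang. Reduced basis approximations of the solutions to spectral fractional diffusion problems. \emph{J. Numer. Math.}, 28:147--160, 2020.
\bibitem{CivMag09} A.~\c{C}ivril and M.~Magdon-Ismail. On selecting a maximum volume sub-matrix of a matrix and related problems. \emph{Theoret. Comput. Sci.}, 410:4801--4811, 2009.
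\bibitem{CroPal17} M.~Crouzeix and C.~Palencia. The numerical range is a $(1+\sqrt2)$-spectral set. \emph{SIAM J. Matrix Anal. Appl.}, 38:649--655, 2017.
\bibitem{DanHof22} T.~Danczul and C.~Hofreither. On rational Krylov and reduced basis methods for fractional diffusion. \emph{J. Numer. Math.}, 30:121--140, 2022.
\bibitem{DPW13} R.~DeVore, G.~Petrova, and P.~Wojtaszczyk. Greedy algorithms for reduced bases in Banach spaces. \emph{Constr. Approx.}, 37:455--466, 2013.
\bibitem{DKZ09} V.~Druskin, L.~Knizhnerman, and M.~Zaslavsky. Solution of large scale evolutionary problems using rational Krylov subspaces with optimized shifts. \emph{SIAM J. Sci. Comput.}, 31:3760--3780, 2009.
\bibitem{DLZ10} V.~Druskin, C.~Lieberman, and M.~Zaslavsky. On adaptive choice of shifts in rational Krylov subspace reduction of evolutionary problems. \emph{SIAM J. Sci. Comput.}, 32:2485--2496, 2010.
\bibitem{DruSim11} V.~Druskin and V.~Simoncini. Adaptive rational Krylov subspaces for large-scale dynamical systems. \emph{Systems Control Lett.}, 60:546--560, 2011.
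\bibitem{Gonchar69} A.~A. Gonchar. Zolotarev problems connected with rational functions. \emph{Math. USSR-Sb.}, 7:623--635, 1969.
\bibitem{Grimm20} V.~Grimm. A conjugate-gradient-type rational Krylov subspace method for ill-posed problems. \emph{Inverse Problems}, 36:015008, 2020. arXiv:1908.03011.
\bibitem{Guettel13} S.~G\"uttel. Rational Krylov approximation of matrix functions: numerical methods and optimal pole selection. \emph{GAMM-Mitt.}, 36:8--31, 2013.
\bibitem{GueKni13} S.~G\"uttel and L.~Knizhnerman. A black-box rational Arnoldi variant for Cauchy--Stieltjes matrix functions. \emph{BIT}, 53:595--616, 2013.
\bibitem{Kindermann26} S.~Kindermann. Regularization of linear inverse problems by rational Krylov methods. arXiv:2601.10389, 2026.
\bibitem{LiSie24} Y.~Li and J.~W. Siegel. Entropy-based convergence rates of greedy algorithms. \emph{Math. Models Methods Appl. Sci.}, 34:779--802, 2024.
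\bibitem{MasRob21} S.~Massei and L.~Robol. Rational Krylov for Stieltjes matrix functions: convergence and pole selection. \emph{BIT}, 61:237--273, 2021.
\bibitem{Ruhe84} A.~Ruhe. Rational Krylov sequence methods for eigenvalue computation. \emph{Linear Algebra Appl.}, 58:391--405, 1984.
\end{thebibliography}

\end{document}
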